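\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmdfn}[theorem]{Theorem/Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\newcommand{\kk}{\Bbbk}
\newcommand{\Af}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
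\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{The multiplicity sequence and the log canonical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the log canonical threshold of an arbitrary ideal on a klt singularity, in terms of the multiplicity sequence of the ideal and the normalized volume of the singularity. For smooth varieties this answers in every dimension a question of de Fernex, Ein, and Musta\c{t}\u{a}, who settled it in dimension two. As applications, we extend the Demailly--Pham inequality to klt singularities and give a criterion for rational singularities in terms of L\^e numbers.
\end{abstract}

\maketitle

\section{Introduction}

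The \emph{multiplicity sequence}, defined by Achilles and Manaresi \cite{AM}, takes the place of the Hilbert--Samuel multiplicity $e(I)$ when an ideal $I$ of a $d$-dimensional local ring $(R,\fm)$ is not $\fm$-primary. Its terms agree with the \emph{Segre numbers} $s_1(I),\ldots,s_d(I)$ of Gaffney and Gassler \cite{AR,GG}. Much of its study has been guided by the expectation that the main theorems about $e(I)$ extend to it. This has been confirmed for Rees's criterion for integral dependence \cite{GG,PTUV}, for semicontinuity in families \cite{CPU,GG}, and recently, by Das, Monta\~no, and Sivakumar \cite{DMS}, for the volume formula for monomial ideals.

Another such theorem, with important uses in birational geometry, compares $e(I)$ with the \emph{log canonical threshold}. De Fernex, Ein, and Musta\c{t}\u{a} proved that $e(I)\,(\lct(I)/d)^d\gs 1$ for an $\fm$-primary ideal on a smooth variety in characteristic zero \cite{dFEM}. In the same paper they asked whether every nonzero proper ideal satisfies
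\[
\sum_{k=1}^d s_k(I)\Bigl(\frac{\lct(I)}{k}\Bigr)^k\gs 1,
\]
and they proved this for $d=2$ and for complete intersections. The $\fm$-primary inequality was later sharpened by Demailly and Pham using mixed multiplicities \cite{DP}; see also \cite{Pham}. Rashkovskii \cite{Ras1,Ras2} and Baily \cite{Baily} obtained versions for ideals of any height, which depend only on a general linear section on which the ideal becomes $\fm$-primary. On a klt singularity, Liu showed that the best constant in the $\fm$-primary inequality is $d^{-d}$ times Li's \emph{normalized volume} \cite{Li,Liu}. As far as we know, the question on Segre numbers has remained open for $d\gs3$.

Our main result proves the displayed inequality for all nonzero proper ideals on all klt singularities, with Liu's optimal constant on the right hand side; see Theorem~\ref{thm:main}. It follows from a stronger system of $d$ inequalities that also involves the polar multiplicities. In particular, the question of de Fernex, Ein, and Musta\c{t}\u{a} has a positive answer, and we determine when equality holds in it; see Theorem~\ref{thm:answer}. The same system yields a Demailly--Pham inequality on klt singularities, and a criterion for a hypersurface with arbitrary singular locus to have rational singularities; see Theorems~\ref{thm:DP} and~\ref{thm:Le}.

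The proofs in \cite{dFEM} degenerate to monomial ideals, but Segre numbers can jump under such a degeneration; see Remark~\ref{rem:degeneration}. We instead keep the ideal fixed and measure its Segre cycles with a valuation. What is then needed is an Izumi inequality for cycles of every codimension, which we prove by comparing the volume of a valuation with the volumes of its projections; see Theorem~\ref{thm:Izumi}. Projections and slicing have been used to bound log canonical thresholds in \cite{ACKPZ,dFEM2}. The technique of specializing graded families of ideals to estimate normalized volumes appears in \cite{BL}.

\section{Algebraic preliminaries}\label{s:algebra}

In this section $(R,\fm)$ is an excellent local domain of dimension $d>0$ with infinite residue field, and $I$ is a nonzero proper ideal.

\subsection{Segre numbers and polar multiplicities}

\begin{definition}[\cite{AM}]
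The \emph{multiplicity sequence} $c_0(I),\ldots,c_d(I)$ is defined by the expansion
\[
\sum_{i=0}^{p}\lambda_R\Bigl(\frac{I^i}{\fm^{q+1}I^i+I^{i+1}}\Bigr)
=\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\,i!}\,p^{d-i}q^i+(\text{lower terms}),\qquad p,q\gg0.
\]
We index it by codimension and call $s_k(I)=c_{d-k}(I)$ the $k$-th \emph{Segre number} of $I$.
\end{definition}

\begin{notation}
Let $\fa$ be an $\fm$-primary ideal and $M$ a finitely generated module of dimension at most $n$. We write $e_n(\fa;M)=\lim_s n!\,\lambda_R(M/\fa^sM)/s^n$, and we denote by $[M]_n$ the $n$-dimensional cycle of $M$. For an $n$-dimensional cycle $Z=\sum n_\fp[R/\fp]$ we set $e(\fa;Z)=\sum n_\fp\, e_n(\fa;R/\fp)$. The associativity formula says that $e_n(\fa;M)=e(\fa;[M]_n)$.
\end{notation}

Let $g_1,\ldots,g_d$ be a sequence of general elements of $I$, and set $Q_k=(g_1,\ldots,g_k):I^\infty$. No associated prime of $R/Q_{k-1}$ contains $I$, so $g_k$ is a nonzerodivisor on $R/Q_{k-1}$. It follows that $\dim R/Q_k\ls d-k$ and $Q_d=R$. We use the Segre numbers through the following description, which goes back to \cite{AM,GG}.

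\begin{thmdfn}[{\cite[Theorem C]{CPU}}]\label{thm:cycles}
Let $P_k=[R/Q_k]_{d-k}$. For $1\ls k\ls d$ there is an effective cycle $\Lambda_k$, the $k$-th \emph{Segre cycle}, such that
\[
[R/(Q_{k-1}+g_kR)]_{d-k}=P_k+\Lambda_k\qquad\text{and}\qquad s_k(I)=e(\fm;\Lambda_k).
\]
The numbers $m_k(I)=e(\fm;P_k)$ depend only on $I$ and are called its \emph{polar multiplicities}.
\end{thmdfn}

\begin{remark}\label{rem:first}
We always have $m_d(I)=0$. If $h=\hgt I$, then $s_k(I)=0$ for $k<h$, and $s_h(I)=\sum e(I_\fp)e(R/\fp)$, where $\fp$ runs over the primes of height $h$ containing $I$ \cite[Proposition 2.3]{AM}. If $I$ is $\fm$-primary, then $s_d(I)=e(I)$, and for $j<d$ the number $m_j(I)$ is the mixed multiplicity $e_j(I)$ of $j$ copies of $I$ and $d-j$ copies of $\fm$.
\end{remark}

\subsection{Two estimates for multiplicities}

The first lemma bounds the multiplicity of an ideal containing a power of $I$ by its multiplicities on these cycles.

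\begin{lemma}\label{l:telescope}
Let $\fa$ be an $\fm$-primary ideal containing $I^t$, where $t\in\ZZ_{>0}$. For every $1\ls j\ls d$ we have
\[
e(\fa)\ls t^j e(\fa;P_j)+\sum_{k=1}^j t^k e(\fa;\Lambda_k).
\]
\end{lemma}
\begin{proof}
Let $M=R/Q_{k-1}$. Since $g_k^t\in\fa$, multiplication by $g_k^t$ gives a map $M/\fa^{s}M\to M/\fa^{s+1}M$. Its cokernel $M/(\fa^{s+1}M+g_k^tM)$ has length at least $\lambda_R(\fa^sM/\fa^{s+1}M)$. Letting $s\to\infty$ and using that $g_k$ is a nonzerodivisor on $M$, we get
\[
e(\fa;P_{k-1})\ls e_{d-k}(\fa;M/g_k^tM)=t\,e_{d-k}(\fa;M/g_kM)=t\,e(\fa;P_k)+t\,e(\fa;\Lambda_k).
\]
As $P_0=[R]$, the result follows by induction on $j$.
\end{proof}

The second lemma bounds the multiplicity on a cycle by means of a finite projection.

\begin{lemma}\label{l:projection}
Assume that $R$ is complete with coefficient field $\kk$. Let $\fp$ be a prime, and let $z_1,\ldots,z_n\in\fm$, with $n>0$, be a system of parameters of $R/\fp$. Let $\fb\subset\kk[y_1,\ldots,y_n]$ be primary to $(y_1,\ldots,y_n)$. If an $\fm$-primary ideal $\fa$ contains $g(z_1,\ldots,z_n)$ for every $g\in\fb$, then
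\[
e(\fa;R/\fp)\ls e(z_1,\ldots,z_n;R/\fp)\,e(\fb).
\]
\end{lemma}
\begin{proof}
Via $y_i\mapsto z_i$, the ring $R/\fp$ is a finite module over $\kk[[y_1,\ldots,y_n]]$, say of rank $\rho$, and the two rings have the same residue field. Hence $e(\fa;R/\fp)\ls e(\fb;R/\fp)=\rho\, e(\fb)$ and $e(z_1,\ldots,z_n;R/\fp)=\rho$.
\end{proof}

\section{Valuation-theoretic preliminaries}\label{s:valuations}

From now on $\kk$ is an algebraically closed field of characteristic zero. Let $X=\Spec T$ be a variety over $\kk$ of dimension $d>0$, and let $x\in X$ be a closed point with maximal ideal $\fn\subset T$. We assume that $X$ is \emph{klt}; in particular, it is normal and $\QQ$-Gorenstein. We refer to \cite{KM} for this terminology. Let $(R,\fm)$ be the completion of $T_\fn$, which is a normal domain.

If $\{\fa_t\}$ is a graded family of $\fn$-primary ideals, then the limits
\begin{equation}\label{eq:volmult}
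\lim_{t\to\infty}\frac{\dim_\kk T/\fa_t}{t^d/d!}=\lim_{t\to\infty}\frac{e(\fa_t)}{t^d}
\end{equation}
exist and agree; see \cite[Theorem 3.8]{LM} and \cite[Theorem 6.5]{Cut}. A real valuation $v$ of $\kk(X)$ over $\kk$ is \emph{centered at $x$} if it is nonnegative on $T$ and positive on $\fn$. For $t\in\RR$ we then set
\[
\fa_t(v)=\{f\in T\mid v(f)\gs t\}\qquad\text{and}\qquad \ell_v(t)=\dim_\kk T/\fa_t(v).
\]
The \emph{volume} $\vol(v)$ is the limit \eqref{eq:volmult} for this family. By convention, the trivial valuation of $\kk$ has volume $1$, and its function $\ell$ equals $1$ for $t>0$ and $0$ for $t\ls0$. For an ideal $I\subset R$ we set $v(I)=\sup\{t\mid I\subseteq\fa_t(v)R\}$. For a prime $\fp\subset R$ we set
\[
e(v;R/\fp)=\limsup_{t\to\infty}\frac{e(\fa_t(v)R;R/\fp)}{t^{\dim R/\fp}},
\]
with $t$ running over the integers, and we extend this linearly to cycles.

A valuation is \emph{divisorial} if it equals $\alpha\ord_E$, where $\alpha\in\RR_{>0}$ and $E$ is a prime divisor on a smooth variety $Y$ with a birational morphism to $X$. Its \emph{log discrepancy} is $A(v)=\alpha(1+\ord_EK_{Y/X})$, which is positive because $X$ is klt. The log canonical threshold of a nonzero proper ideal $I\subset R$ is the limit of the thresholds of the ideals $I+\fm^N$, and the latter can be computed on $X$ \cite[Propositions 2.11 and 2.15]{dFEM3}. Therefore
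\begin{equation}\label{eq:lct}
\lct(I)=\inf\{A(v)\mid v\text{ is divisorial, centered at }x,\text{ and }v(I)\gs1\}.
\end{equation}
The infimum is attained when $I$ is $\fm$-primary.

\begin{definition}\label{def:density}
The \emph{volume density} of $X$ at $x$ is
\[
\Theta=\inf\bigl\{e(\fa)\,(\lct(\fa)/d)^d\mid \fa\text{ is $\fm$-primary}\bigr\}.
\]
\end{definition}

\begin{remark}
By \cite[Theorem 27]{Liu}, the number $d^d\,\Theta$ is the normalized volume $\widehat{\vol}(x,X)$. One has $0<\Theta\ls1$ \cite{Li,LX}, and $\Theta=1$ at a smooth point \cite{dFEM}. If $v$ is divisorial and centered at $x$, then $\lct(\fa_t(v))\ls A(v)/t$, and so $\vol(v)\gs\Theta\,(d/A(v))^d>0$.
\end{remark}

Both of our comparisons between volumes rest on the following count.

\begin{lemma}\label{l:count}
Let $S=\kk[y_1,\ldots,y_n]$ with $n\gs0$. Let $W$ be a valuation on $X\times\Af^n$ centered at $(x,0)$, and let $u$ be its restriction to $S$. Suppose that $f_1,f_2,\ldots\in T$ are linearly independent over $\kk$, and that $\gamma_1,\gamma_2,\ldots\in\RR_{\gs0}$ satisfy
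\begin{equation}\label{eq:leading}
W(h_1f_1+\cdots+h_jf_j)\ls u(h_j)+\gamma_j\qquad\text{for all }j\text{ and all }h_1,\ldots,h_j\in S\text{ with }h_j\neq0.
\end{equation}
If $N(t):=\#\{j\mid\gamma_j<t\}=V t^d/d!+o(t^d)$, then $\vol(W)\gs V\vol(u)$.
\end{lemma}
\begin{proof}
Let $M_j=Sf_1\oplus\cdots\oplus Sf_j\subset T\otimes_\kk S$. Taking the coefficient of $f_j$ identifies the quotient $M_j/(M_{j-1}+(M_j\cap\fa_t(W)))$ with $S/L$ for an ideal $L$, and $L\subseteq\fa_{t-\gamma_j}(u)$ by \eqref{eq:leading}. Thus
\[
\ell_W(t)\gs\sum_j\ell_u(t-\gamma_j).
\]
For $n=0$ the right hand side is $N(t)$, and we are done. Let $n>0$ and $0<c<\vol(u)$. There is a constant $C$ such that $\ell_u(t+C)\gs c\,t^n/n!$ for all $t\gs0$. Hence
\[
\ell_W(t+C)\gs c\sum_{\gamma_j<t}\frac{(t-\gamma_j)^n}{n!}
=c\int_0^tN(s)\frac{(t-s)^{n-1}}{(n-1)!}\,ds
=cV\frac{t^{d+n}}{(d+n)!}+o(t^{d+n}).
\]
We conclude by letting $c$ tend to $\vol(u)$.
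\end{proof}

We first apply this to the coordinate projections of affine space.

\begin{notation}\label{not:b}
Let $u$ be a divisorial valuation on $\Af^d=\Spec\kk[y_1,\ldots,y_d]$ centered at the origin. Set $S_i=\kk[y_i,\ldots,y_d]$ and $S_{d+1}=\kk$, and let $u_i$ be the restriction of $u$ to $S_i$. Writing $\partial_i=\partial/\partial y_i$, we define
\[
b_i(u)=\sup\{u(h)-u(\partial_ih)\mid h\in S_i,\ \partial_ih\neq0\},\qquad 1\ls i\ls d.
\]
Note that $b_i(u)\gs u(y_i)>0$.
\end{notation}

\begin{proposition}\label{p:affine}
In the setting of Notation~\ref{not:b} the following hold.
\begin{enumerate}
\item[{\rm(1)}] $b_1(u)+\cdots+b_d(u)\ls A(u)$.
\item[{\rm(2)}] $\vol(u_{k+1})\ls b_1(u)\cdots b_k(u)\vol(u)$ for every $1\ls k\ls d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): We may assume $u=\ord_E$. Choose $h_i\in S_i$ with $\partial_ih_i\ne0$ for each $i$. The Jacobian matrix of $h_1,\ldots,h_d$ is triangular, so
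\[
\frac{dh_1}{h_1}\wedge\cdots\wedge\frac{dh_d}{h_d}=\Bigl(\prod_{i=1}^d\frac{\partial_ih_i}{h_i}\Bigr)\,dy_1\wedge\cdots\wedge dy_d.
\]
At the generic point of $E$ each $h_i$ is a unit times a power of a uniformizer, so the left hand side has at most a simple pole along $E$. The form $dy_1\wedge\cdots\wedge dy_d$ vanishes to order $A(u)-1$ along $E$. Therefore $\sum_i(u(h_i)-u(\partial_ih_i))\ls A(u)$. Since the $h_i$ can be chosen independently, (1) follows.

(2): Let $h=h_1+h_2y_i+\cdots+h_jy_i^{j-1}$, with $h_1,\ldots,h_j\in S_{i+1}$ and $h_j\ne0$. Then $\partial_i^{j-1}h=(j-1)!\,h_j$, and hence $u(h)\ls u(h_j)+(j-1)b_i(u)$. We apply Lemma~\ref{l:count} to $\Af^1\times\Af^{d-i}$, with $f_j=y_i^{j-1}$ and $\gamma_j=(j-1)b_i(u)$, and obtain $\vol(u_{i+1})\ls b_i(u)\vol(u_i)$. Now combine these inequalities for $1\ls i\ls k$.
\end{proof}

\section{Inequalities for the multiplicity sequence}\label{s:main}

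We keep the notation of Section~\ref{s:valuations}. Our first goal is to transfer Proposition~\ref{p:affine} from affine space to $X$. We begin with a relative form of the inequality that defines $\Theta$. Recall that the restriction of a divisorial valuation to a subfield containing $\kk$ is divisorial or trivial \cite[Lemma 4.1]{BHJ}.

\begin{proposition}\label{p:relative}
Let $W$ be a divisorial valuation on $X\times\Af^n$ centered at $(x,0)$, where $n>0$, and let $u$ be its restriction to $\kk(\Af^n)$. Then
\[
A(W)-A(u)\gs d\Bigl(\frac{\Theta\vol(u)}{\vol(W)}\Bigr)^{1/d}.
\]
\end{proposition}
\begin{proof}
Set $\delta=A(W)-A(u)$. After rescaling $W$ we may assume $u=\ord_F$, where $F$ is a prime divisor on a smooth variety $Y$ with a birational morphism to $\Af^n$. Shrinking $Y$, we further assume that $Y$ is affine, that $F$ is smooth and defined by a function $\pi$, and that $K_{Y/\Af^n}=(A(u)-1)F$. The valuation $W$ is nonnegative on $T\otimes\kk[Y]$, and its center on $X\times Y$ is $\{x\}\times F$. Its log discrepancy with respect to the pair $(X\times Y,X\times F)$ is $A(W)-(A(u)-1)-1=\delta$.

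Let $\kappa=\kk(F)$. For $t\in\RR$ we define
\[
\fb_t=\{h\in T\otimes\kk[Y]\mid W(h)\gs t\}\qquad\text{and}\qquad \fc_t=\fb_t\cdot(T\otimes\kappa).
\]
For $t>0$ the ideal $\fb_t$ contains a power of $\fn$ and is contained in $(\fn,\pi)$. Thus the ideals $\fc_t$ form a graded family and are primary to $\fn\otimes\kappa$. By \eqref{eq:volmult}, applied over an algebraic closure of $\kappa$,
\[
V:=\lim_{t\to\infty}\frac{\dim_\kappa(T\otimes\kappa)/\fc_t}{t^d/d!}=\lim_{t\to\infty}\frac{e(\fc_t)}{t^d}.
\]
It suffices to prove that $\delta>0$, that $V\gs\Theta\,(d/\delta)^d$, and that $\vol(W)\gs V\vol(u)$.

Fix $t\in\ZZ_{>0}$. Let $p\in F$ be a general closed point and let $\fa\subset T$ be the restriction of $\fb_t$ to $X\times\{p\}$. This ideal is $\fn$-primary. Generic flatness over $F$, applied to the associated graded ring of $\fb_t\cdot(T\otimes\kk[F])$, gives $e(\fa)=e(\fc_t)$. Set $c=\lct(\fa)>0$. Choose an integer $N\gs c$ and general elements $h_1,\ldots,h_N\in\fb_t$, and let $D=\frac cN\sum_i\dv(h_i)$. By Bertini's theorem on a log resolution of $\fa$, the pair $(X\times\{p\},D|_{X\times\{p\}})$ is log canonical.

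We now use inversion of adjunction \cite{Kaw} in the following form. Let $H$ be a normal Cartier prime divisor on a normal $\QQ$-Gorenstein variety $Z$, and let $B$ be an effective $\QQ$-Cartier divisor whose support does not contain $H$. If $(H,B|_H)$ is log canonical, then $(Z,H+B)$ is log canonical near $H$. Extend $\pi$ to local coordinates $\pi_1=\pi,\pi_2,\ldots,\pi_n$ of $Y$ at $p$. Applying this statement $n$ times shows that $(X\times Y,D+\sum_i\dv(\pi_i))$ is log canonical near $(x,p)$. Hence so is $(X\times Y,D+X\times F)$. The center of $W$ passes through $(x,p)$, and therefore $\delta\gs W(D)\gs ct>0$. By Definition~\ref{def:density},
\[
e(\fc_t)=e(\fa)\gs\Theta\,(d/c)^d\gs\Theta\,(d/\delta)^d\,t^d,
\]
which gives $V\gs\Theta\,(d/\delta)^d$.

For the last inequality, note that the value group of $W$ is discrete, so there are numbers $0\ls\gamma_1\ls\gamma_2\ls\cdots$ with
\[
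\#\{j\mid\gamma_j<t\}=\dim_\kappa(T\otimes\kappa)/\fc_t\qquad\text{for every }t.
\]
The subspaces $U_j=\bigcup_{t>\gamma_j}\fc_t$ decrease with $j$, and $U_j$ has codimension at least $j$. Since $T$ spans $T\otimes\kappa$ over $\kappa$, we can choose $f_1,f_2,\ldots\in T$ inductively so that $f_1,\ldots,f_j$ are linearly independent over $\kappa$ modulo $U_j$, for every $j$.

Let $h=h_1f_1+\cdots+h_jf_j$, with $h_i\in\kk[\Af^n]$ and $h_j\ne0$, and set $\mu=\min_iu(h_i)$. Then $\pi^{-\mu}h$ lies in $T\otimes\mathcal O_{Y,F}$. Its image in $T\otimes\kappa$ is a nontrivial linear combination of $f_1,\ldots,f_j$, so it does not lie in $U_j$. On the other hand, clearing a denominator that is a unit at $F$ shows that this image lies in $\fc_{W(h)-\mu}$. It follows that $W(h)\ls\mu+\gamma_j\ls u(h_j)+\gamma_j$. Lemma~\ref{l:count} now gives $\vol(W)\gs V\vol(u)$, finishing the proof.
\end{proof}

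Restricting a valuation along a map $X\to\Af^d$ can increase its log discrepancy. The next proposition corrects this by spreading the valuation over a neighborhood of the graph of the map, at the cost of a factor $\Theta$ in the volume.

\begin{proposition}\label{p:comparison}
Let $v$ be a divisorial valuation centered at $x$, let $z_1,\ldots,z_d\in\fn$, and let $\varepsilon>0$. There is a divisorial valuation $u$ on $\Af^d$, centered at the origin, such that
\begin{enumerate}
\item[{\rm(1)}] $u(g)\ls v(g(z_1,\ldots,z_d))$ for every $g\in\kk[y_1,\ldots,y_d]$,
\item[{\rm(2)}] $A(u)\ls A(v)$, and
\item[{\rm(3)}] $\Theta\vol(u)\ls(1+\varepsilon)\vol(v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\eta_i=y_i-z_i$, so that $T[y_1,\ldots,y_d]=T[\eta_1,\ldots,\eta_d]$. For $r\in\RR_{>0}$ consider the valuation
\[
W_r\Bigl(\sum_{\beta}f_\beta\,\eta^\beta\Bigr)=\min_\beta\{v(f_\beta)+r|\beta|\},\qquad f_\beta\in T,\quad\beta\in\ZZ_{\gs0}^d.
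\]
It is centered at $(x,0)$. From $\ell_{W_r}(t)=\sum_\beta\ell_v(t-r|\beta|)$ we get $\vol(W_r)=\vol(v)/r^d$. By Taylor's formula, the restriction $u^{(r)}$ of $W_r$ to $\kk[y_1,\ldots,y_d]$ is
\[
u^{(r)}(g)=\min_\beta\bigl\{v\bigl((\partial^\beta g)(z_1,\ldots,z_d)\bigr)+r|\beta|\bigr\}.
\]
The term $\beta=0$ shows that $u^{(r)}$ satisfies (1).

Set $\theta(r)=\Theta\vol(u^{(r)})/\vol(v)$. For $r\ls r'$ we have $u^{(r)}\ls u^{(r')}\ls(r'/r)\,u^{(r)}$ on polynomials, so $\theta$ is continuous. Taking $\beta$ with $|\beta|=\ord_0(g)$ and $(\partial^\beta g)(0)\neq0$, we see that $u^{(r)}\ls r\ord_0$. Hence $\vol(u^{(r)})\gs r^{-d}$, and $\theta(r)\to\infty$ as $r\to0$.

Write $v=\alpha\ord_E$, with $E$ a divisor on a smooth model $Y$ of $X$. On $Y\times\Af^d$, the valuation $W_r$ is monomial with weights $\alpha,r,\ldots,r$ along $E\times\Af^d$ and the divisors $\{\eta_i=0\}$. Thus, for $r\in\alpha\QQ_{>0}$, it is divisorial and $A(W_r)=A(v)+dr$. For these values of $r$, Proposition~\ref{p:relative} reads
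\begin{equation}\label{eq:theta}
A(v)-A(u^{(r)})\gs dr\bigl(\theta(r)^{1/d}-1\bigr).
\end{equation}
In particular $\theta(r)\ls(1+A(v)/(dr))^d$, which is less than $1+\varepsilon$ for large $r$. By continuity, the open set $\{r\mid 1<\theta(r)<1+\varepsilon\}$ is nonempty, so it contains some $r\in\alpha\QQ_{>0}$. The valuation $u=u^{(r)}$ satisfies (3) by the choice of $r$, and (2) by \eqref{eq:theta}.
\end{proof}

We can now prove the Izumi inequality for cycles. It is important that a single vector of weights works in all codimensions.

\begin{theorem}\label{thm:Izumi}
Let $v$ be a divisorial valuation centered at $x$ and let $z_1,\ldots,z_d\in\fn$. There exist $w_1,\ldots,w_d\in\RR_{\gs0}$ with $w_1+\cdots+w_d\ls A(v)$ such that
\[
\Theta\,e(v;R/\fp)\ls w_1\cdots w_k\;e(z_{k+1},\ldots,z_d;R/\fp)\,\vol(v)
\]
for every $1\ls k\ls d$ and every prime $\fp\subset R$ for which $z_{k+1},\ldots,z_d$ is a system of parameters of $R/\fp$. If $X=\Af^d$ and $z_1,\ldots,z_d$ are its coordinates, one can take $w_i=b_i(v)$.

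In particular, every effective cycle $Z$ of codimension $k\gs1$ on $\Spec R$ satisfies
\begin{equation}\label{eq:Izumi}
\Theta\,\frac{e(v;Z)}{\vol(v)}\ls\Bigl(\frac{A(v)}k\Bigr)^k e(\fm;Z).
\end{equation}
\end{theorem}
\begin{proof}
Fix $\varepsilon>0$ and let $u$ be as in Proposition~\ref{p:comparison}. By its property (1), the substitution $y_i\mapsto z_i$ sends $\fa_t(u_{k+1})$ into $\fa_t(v)$. Lemma~\ref{l:projection} and \eqref{eq:volmult} give
\[
e(v;R/\fp)\ls e(z_{k+1},\ldots,z_d;R/\fp)\vol(u_{k+1})
\]
for $k<d$; for $k=d$ both sides equal $1$. By Proposition~\ref{p:affine},
\[
\Theta\vol(u_{k+1})\ls(1+\varepsilon)\,b_1(u)\cdots b_k(u)\vol(v)\qquad\text{and}\qquad\sum_ib_i(u)\ls A(u)\ls A(v).
\]
Thus any accumulation point $(w_1,\ldots,w_d)$ of the vectors $(b_1(u),\ldots,b_d(u))$ as $\varepsilon\to0$ has the required properties. If $X=\Af^d$ and the $z_i$ are its coordinates, the same argument applies with $u=v$ and $\varepsilon=0$.

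For \eqref{eq:Izumi} we may assume $Z=[R/\fp]$. Choose the $z_i$ so that $z_{k+1},\ldots,z_d$ generate a reduction of $\fm/\fp$, and note that $w_1\cdots w_k\ls(A(v)/k)^k$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{remark}
For nonzero $f\in\fm$, Lemma~\ref{l:telescope} with $I=(f)$ gives $v(f)\vol(v)\ls e(v;\dv f)$. So at a smooth point the case $k=1$ of \eqref{eq:Izumi} recovers the classical Izumi inequality $v(f)\ls A(v)\ord_x(f)$; see \cite{Li} for inequalities of this type on klt singularities. The case $k=d$ is the inequality $A(v)^d\vol(v)\gs\widehat{\vol}(x,X)$.
\end{remark}

Applying Theorem~\ref{thm:Izumi} to Segre cycles gives the following.

\begin{proposition}\label{p:valuative}
Let $I\subset R$ be a nonzero proper ideal, and let $v$ be a divisorial valuation centered at $x$ with $v(I)\gs1$. There exist $w_1,\ldots,w_d\in\RR_{\gs0}$ with $w_1+\cdots+w_d\ls A(v)$ such that
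\[
m_j(I)\,w_1\cdots w_j+\sum_{k=1}^js_k(I)\,w_1\cdots w_k\gs\Theta\qquad\text{for every }1\ls j\ls d.
\]
If $X=\Af^d$, one can take the positive numbers $w_i=b_i(v)$, computed in general linear coordinates centered at $x$.
\end{proposition}
\begin{proof}
Fix cycles $P_k$ and $\Lambda_k$ as in Theorem/Definition~\ref{thm:cycles}. Since $I^t\subseteq\fa_t(v)R$, we can apply Lemma~\ref{l:telescope} with $\fa=\fa_t(v)R$. Dividing by $t^d$, letting $t\to\infty$, and using \eqref{eq:volmult}, we obtain
\begin{equation}\label{eq:sum}
\vol(v)\ls e(v;P_j)+\sum_{k=1}^je(v;\Lambda_k).
\end{equation}
Let $z_1,\ldots,z_d$ be general linear combinations of generators of $\fn$. The cycles have finitely many components. So for every $k$ and every component $R/\fp$ of $P_k$ or $\Lambda_k$, the elements $z_{k+1},\ldots,z_d$ generate a reduction of $\fm/\fp$, and $e(z_{k+1},\ldots,z_d;R/\fp)=e(\fm;R/\fp)$. The weights of Theorem~\ref{thm:Izumi} therefore satisfy
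\[
\Theta\,e(v;P_j)\ls m_j(I)\,w_1\cdots w_j\vol(v)\qquad\text{and}\qquad\Theta\,e(v;\Lambda_k)\ls s_k(I)\,w_1\cdots w_k\vol(v).
\]
We substitute these in \eqref{eq:sum} and divide by $\vol(v)>0$.
\end{proof}

We have arrived at the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $x$ be a closed point of a $d$-dimensional klt variety $X$ over an algebraically closed field of characteristic zero, and let $I\subset\widehat{\mathcal O}_{X,x}$ be a nonzero proper ideal. There exist $w_1,\ldots,w_d\in\RR_{\gs0}$ with $w_1+\cdots+w_d\ls\lct(I)$ such that
\begin{equation}\label{eq:system}
m_j(I)\,w_1\cdots w_j+\sum_{k=1}^js_k(I)\,w_1\cdots w_k\gs\frac{\widehat{\vol}(x,X)}{d^d}\qquad\text{for every }1\ls j\ls d.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
\sum_{k=1}^ds_k(I)\Bigl(\frac{\lct(I)}k\Bigr)^k\gs\frac{\widehat{\vol}(x,X)}{d^d}.
\end{equation}
\end{theorem}
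\begin{proof}
By \eqref{eq:lct} and Proposition~\ref{p:valuative}, for every $\varepsilon>0$ the system \eqref{eq:system} has a nonnegative solution with $\sum_iw_i\ls\lct(I)+\varepsilon$. The first assertion follows by compactness. For \eqref{eq:main}, take $j=d$ and use $m_d(I)=0$ and $w_1\cdots w_k\ls(\lct(I)/k)^k$.
\end{proof}

\begin{remark}
The right hand side of \eqref{eq:main} is optimal for every klt singularity, since it is already the infimum of the left hand side over $\fm$-primary ideals. For smooth points, the proof uses neither Propositions~\ref{p:relative} and~\ref{p:comparison} nor the $\fm$-primary inequality of \cite{dFEM}: taking $u=v$ in the proof of Theorem~\ref{thm:Izumi} gives the constant $1$ directly.
\end{remark}

The next example shows that, in every dimension, \eqref{eq:system} computes the threshold exactly for some monomial ideals all of whose Segre numbers are nonzero.

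\begin{example}
Let $R=\kk[[y_1,\ldots,y_d]]$ and $I=y_1^a\,(y_1^{p_1},\ldots,y_d^{p_d})$, where $a$ and the $p_i$ are positive integers. Set $q=p_1/(a+p_1)$ and assume $p_{i+1}\gs2q^{1-d}p_i$ for all $i<d$. Write general elements of $I$ as $g_i=y_1^ah_i$. For $k<d$ we have $Q_k=(h_1,\ldots,h_k)$ and $\Lambda_k=a\,[R/(y_1,h_1,\ldots,h_{k-1})]$, while $\Lambda_d$ has the additional summand $[R/(h_1,\ldots,h_d)]$. Hence
\[
m_k(I)=p_1\cdots p_k\quad\text{and}\quad s_k(I)=a\,p_2\cdots p_k\quad\text{for }k<d,\qquad s_d(I)=(a+p_1)\,p_2\cdots p_d.
\]
The monomial valuation with weights $q/p_i$ takes the value $1$ on $I$, so $\lct(I)\ls\sum_iq/p_i$.

Let $w$ be any nonnegative solution of \eqref{eq:system}, and write $w_i=(1+\xi_i)\,q/p_i$. The $j$-th inequality becomes
\[
q^{j-1}\prod_{i\ls j}(1+\xi_i)+\sum_{k<j}(1-q)q^{k-1}\prod_{i\ls k}(1+\xi_i)\gs1.
\]
Set $\xi_k^+=\max\{\xi_k,0\}$ and $\sigma_j=\sum_{k<j}\xi_k^+$. The left hand side is at most $\exp(\sigma_j)(1+q^{j-1}\xi_j)$, so $\xi_j\gs-q^{1-j}\sigma_j$. Thus $\xi_j\gs\xi_j^+-q^{1-j}\sigma_j$, and
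\[
\sum_j\frac{\xi_j}{p_j}\gs\sum_k\xi_k^+\Bigl(\frac1{p_k}-\sum_{j>k}\frac{q^{1-j}}{p_j}\Bigr)\gs0.
\]
We conclude that $\sum_iw_i\gs\sum_iq/p_i\gs\lct(I)$. By Theorem~\ref{thm:main}, the minimum of $\sum_iw_i$ over the solutions of \eqref{eq:system} is exactly $\lct(I)$.
\end{example}

\section{Answer to de Fernex--Ein--Musta\c{t}\u{a}'s question}\label{s:answer}

In our notation the question reads as follows.

\begin{question}[{de Fernex--Ein--Musta\c{t}\u{a}, \cite[Question 1.5]{dFEM}}]\label{q:dFEM}
Let $Z$ be an irreducible subvariety of codimension $d$ of a smooth variety $X$ over $\kk$, and let $I\subset\mathcal O_{X,Z}$ be a nonzero proper ideal. Is $\sum_{k=1}^ds_k(I)(\lct(I)/k)^k\gs1$?
\end{question}

The case $d=2$ is \cite[Theorem 2.3]{dFEM}. For $\fm$-primary ideals, equality holds exactly when $\overline I$ is a power of $\fm$ \cite[Theorem 1.4]{dFEM}; a related statement for linear sections appears in \cite{Ras2}. We answer the question and extend this description to all ideals.

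\begin{theorem}\label{thm:answer}
Let $R$ be an excellent regular local ring of dimension $d$ containing $\QQ$, and let $I\subset R$ be a nonzero proper ideal. Then
\[
\sum_{k=1}^ds_k(I)\Bigl(\frac{\lct(I)}k\Bigr)^k\gs1.
\]
Equality holds if and only if $\overline I=\fp^a$ for some $a\in\ZZ_{>0}$ and some prime $\fp$ with $R/\fp$ regular. In particular, Question~\ref{q:dFEM} has a positive answer.
\end{theorem}
\begin{proof}
Let $\kk$ be an algebraic closure of the residue field. Cohen's structure theorem gives a regular, faithfully flat extension $R\to\kk[[y_1,\ldots,y_d]]$ under which $\fm$ generates the maximal ideal. This extension preserves lengths, hence Segre numbers, and it preserves log canonical thresholds \cite[Proposition 1.9]{JM}. The inequality is now \eqref{eq:main} for $X=\Af^d$.

Suppose that $\overline I=\fp^a$, with $R/\fp$ regular and $\hgt\fp=h$. Then $\lct(I)=h/a$ and the only nonzero Segre number is $s_h(I)=a^h$, so equality holds.

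Conversely, assume that equality holds and set $c=\lct(I)$. Let $\fp$ be the center of a divisor computing $c$, and let $h=\hgt\fp$. Then $c=\lct(I_\fp)=\lct(I_\fp+\fp^NR_\fp)$ for $N\gg0$. Consequently, after extending $R_\fp$ to a power series ring as above, the infimum in \eqref{eq:lct} is attained for $I_\fp$. Proposition~\ref{p:valuative} gives \emph{positive} numbers $w_1,\ldots,w_h$ with sum at most $c$ that satisfy the first inequality in
\[
1\ls\sum_{k=1}^hs_k(I_\fp)\,w_1\cdots w_k\ls\sum_{k=1}^hs_k(I_\fp)\Bigl(\frac ck\Bigr)^k\ls\sum_{k=1}^ds_k(I)\Bigl(\frac ck\Bigr)^k=1.
\]
The third inequality holds because $s_k(I_\fp)\ls s_k(I)$ for $k\ls h$ \cite[Proposition 2.7]{PTUV}. So equality holds throughout. Since $w_1\cdots w_k<(c/k)^k$ for $k<h$, we conclude that $s_k(I)=0$ for $k\ne h$ and that $s_h(I)=s_h(I_\fp)$.

By Remark~\ref{rem:first}, the ideal $I$ has height $h$, the ideal $I_\fp$ is primary to $\fp R_\fp$, and $e(R/\fp)=1$. An excellent local domain of multiplicity one is regular, so $R/\fp$ is regular. Moreover $e(I_\fp)(c/h)^h=1$, so $\overline{I_\fp}=\fp^aR_\fp$ for some $a$ by the $\fm$-primary case recalled above. That case applies here because a zero-dimensional ideal of a power series ring is generated by polynomials, and integral closure contracts under faithfully flat extensions. It follows that $I\subseteq\fp^{(a)}=\fp^a$, and that $I$ and $\fp^a$ have the same multiplicity sequence. In an equidimensional, universally catenary local ring, nested ideals with the same multiplicity sequence have the same integral closure \cite{PTUV}. Hence $\overline I=\fp^a$.
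\end{proof}

\begin{remark}\label{rem:degeneration}
For a monomial ideal, the formula of \cite{DMS} turns Theorem~\ref{thm:answer} into an inequality for mixed volumes attached to the Newton polyhedron. Passing to initial ideals of powers, as in \cite{dFEM}, does not directly reduce the general case to this one. For instance, let $I=(y_1+y_2)^a(y_1^p,y_2^q)$ with $a>0$ and $p<q$, and let $J=y_1^a(y_1^p,y_2^q)$. If $y_1>y_2$, then the initial ideal of $I^t$ is $J^t$ for every $t$, but $s_2(I)=ap+pq<aq+pq=s_2(J)$. Our arguments use characteristic zero, and we do not know whether Theorem~\ref{thm:answer} holds for $F$-pure thresholds.
\end{remark}

\section{Mixed multiplicities and L\^e numbers}\label{s:applications}

We return to the setting of Section~\ref{s:valuations}. Let $I\subset R$ be $\fm$-primary, with mixed multiplicities $e_0(I)=e(R),\,e_1(I),\ldots,e_d(I)=e(I)$. The ratios $a_i=e_i(I)/e_{i-1}(I)$ satisfy $a_1\ls\cdots\ls a_d$ by the inequalities of Teissier and Rees--Sharp \cite[Theorem 17.7.2]{HS}. At a smooth point, Demailly and Pham proved that $\lct(I)\gs\sum_i1/a_i$ \cite{DP}. On a klt singularity the same bound holds once its largest terms are truncated.

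\begin{theorem}\label{thm:DP}
Let $I\subset R$ be $\fm$-primary, and let $\tau\in(0,1/a_1]$ be the unique number with $\prod_{i=1}^d\min\{\tau a_i,1\}=\Theta/e(R)$. Then
\[
\lct(I)\gs\sum_{i=1}^d\min\Bigl\{\tau,\frac{e_{i-1}(I)}{e_i(I)}\Bigr\}.
\]
\end{theorem}
\begin{proof}
By Remark~\ref{rem:first}, the weights of Theorem~\ref{thm:main} satisfy $e_j(I)\,w_1\cdots w_j\gs\Theta$ for every $j$; in particular they are positive. Set $q_i=\min\{\tau,1/a_i\}$ and $q_{d+1}=0$. This sequence is nonincreasing. Let $l$ be the last index with $q_l=\tau$. For $l\ls j\ls d$ we have $e_j(I)\,q_1\cdots q_j=\Theta$, and so $L_j:=\sum_{i\ls j}\log(w_i/q_i)\gs0$. As $q_j=q_{j+1}$ for $j<l$, summation by parts gives
\[
\sum_{i=1}^d(w_i-q_i)\gs\sum_{i=1}^dq_i\log\frac{w_i}{q_i}=\sum_{j=l}^d(q_j-q_{j+1})L_j\gs0.\qedhere
\]
\end{proof}

\begin{remark}
At a smooth point $\tau=1/a_1$, and we recover the Demailly--Pham inequality for ideals. In general the $d$ summands have product $\Theta/e(I)$. So Theorem~\ref{thm:DP} implies Liu's inequality $\lct(I)^de(I)\gs\widehat{\vol}(x,X)$, and is strictly stronger unless the summands are equal.
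\end{remark}

Now let $f\in\mathbb C[y_1,\ldots,y_d]$ define a reduced hypersurface that is singular at the origin, and let $J$ be its Jacobian ideal in $\mathbb C[[y_1,\ldots,y_d]]$. The generic \emph{L\^e numbers} of $f$ are $\lambda^{d-k}(f)=s_k(J)$ \cite{GG}, and $s_1(J)=0$ because $\hgt J\gs2$. Cluckers and Musta\c{t}\u{a} proved that the hypersurface has rational singularities near the origin if and only if $\lct((f)+J^2)>1$ \cite{CM}. The explicit weights in Proposition~\ref{p:valuative} turn this into a criterion in terms of L\^e numbers.

\begin{theorem}\label{thm:Le}
If $\displaystyle\sum_{k=2}^d\frac{\lambda^{d-k}(f)}{(k-1)^{k-1}}<1$, then $\{f=0\}$ has rational singularities near the origin.
\end{theorem}
\begin{proof}
Suppose it does not, and let $\varepsilon>0$. By \cite{CM} and \eqref{eq:lct}, there is a divisorial valuation $v$ centered at the origin with $v(f)\gs1$, $v(J)\gs1/2$, and $A(v)\ls1+\varepsilon$. Choose general linear coordinates and set $b_i=b_i(v)$. Then $v(J)=v(\partial_1f)\gs1-b_1$, so $v(J)\gs\beta:=\max\{1/2,1-b_1\}$. Proposition~\ref{p:valuative}, applied to $J$ and $v/v(J)$ with $j=d$, gives
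\[
\sum_{k=2}^d\lambda^{d-k}(f)\,\frac{b_1\cdots b_k}{\beta^k}\gs1.
\]
Letting $\varepsilon\to0$ along a subsequence, we obtain this inequality for a nonnegative vector $(b_1,\ldots,b_d)$ with sum at most $1$. We have $b_1(1-b_1)\ls1/4\ls\beta^2$ and $1-b_1\ls\beta$. Hence, for $k\gs2$,
\[
b_1\cdots b_k\ls b_1\Bigl(\frac{1-b_1}{k-1}\Bigr)^{k-1}\ls\frac{\beta^k}{(k-1)^{k-1}},
\]
which contradicts the hypothesis.
\end{proof}

\begin{remark}
The hypersurface $y_1^k+\cdots+y_k^k=0$ does not have rational singularities, and its only nonzero L\^e number is $\lambda^{d-k}=(k-1)^k$. So the $k$-th denominator in Theorem~\ref{thm:Le} is optimal up to a factor of $k-1$. For an isolated singularity, the theorem gives rationality when the Milnor number is less than $(d-1)^{d-1}$, whereas applying \cite{CM} together with the inequality of \cite{dFEM} for $J^2$ gives the bound $(d/2)^d$.
\end{remark}

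\end{document}
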